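\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bvp}{\boldsymbol{\varpi}}
\newcommand{\Rm}{\mathbf{R}_{\mathrm{min}}}
\newcommand{\NR}{\mathbf{NR}_1}
\newcommand{\jx}{\langle x\rangle}

\numberwithin{equation}{section}

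\begin{document}

\title{On selection of standing waves for the 1D cubic NLS with a trapping potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved that small $H^1$ solutions of the cubic NLS on the line, with a potential having several eigenvalues, select a single standing wave. We give a short and self-contained proof of their theorem. It rests on one virial inequality and on one inequality for an ordinary differential equation, which yields at once the local decay of the radiation and the Fermi Golden Rule damping of the discrete modes. We need neither a transformed problem, nor estimates on the linear group, nor a continuation argument. The repulsivity hypothesis is used only to exclude a resonance at zero, and the space-time bounds are linear in the size of the data.
\end{abstract}

\section{Introduction}

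We study the small solutions of
\begin{equation}\label{nls}
\im\partial_tu=Hu+\nu|u|^2u,\qquad H:=-\partial_x^2+V,\qquad (t,x)\in\R^{1+1},
\end{equation}
where $\nu\in\{1,-1\}$. The potential $V$ is a real valued Schwartz function and, for some $C,a_0>0$,
\begin{equation}\label{ass:V}
|V(x)|+|V'(x)|\le Ce^{-a_0|x|},\qquad
\sigma_{\rm d}(H)=\{\omega_1<\dots<\omega_N<0\},\quad N\ge2 .
\end{equation}
If $u(0)=u_0$ and $\delta:=\|u_0\|_{H^1}$ is small, then \eqref{nls} has a unique solution $u\in C(\R,H^1)\cap C^1(\R,H^{-1})$. Its mass and energy are conserved, and therefore
\begin{equation}\label{eq:H1}
\sup_{t\in\R}\|u(t)\|_{H^1}\lesssim\delta,
\end{equation}
see \cite{Caz}. A family of standing waves bifurcates from each $\omega_j$. Cuccagna and Maeda \cite{CM22} showed that, locally in space, $u(t)$ approaches the orbit of just one standing wave. The difficulty is that the cubic term is long range on the line, so it cannot be treated as a perturbation in Duhamel's formula. Our purpose is to give a much shorter proof of their theorem. We first recall the objects which appear in its statement.

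\subsection{Set up}

We write $\dot f=\partial_tf$, $f'=\partial_xf$, $(f,g)=\int_\R f\overline g\,dx$ and $\jx=\sqrt{1+x^2}$. For $b\in\R$ we set $\|f\|_{H^s_b}:=\|e^{b\jx}f\|_{H^s}$ and $L^2_b:=H^0_b$. The norm of a finite dimensional vector is $\|\bz\|=\sum_j|z_j|$, and $\be_1,\dots,\be_N$ is the standard basis. Each $\omega_j$ is simple, with a real, exponentially decaying eigenfunction $\phi_j$ of $L^2$ norm one. We put
\[
P_d:=\sum_{j=1}^N(\cdot,\phi_j)\phi_j,\qquad P_c:=1-P_d,\qquad \bom:=(\omega_1,\dots,\omega_N).
\]

\subsubsection{The refined profile and the Fermi Golden Rule}

\begin{assumption}\label{ass:indep}
$\lambda_\bm:=\bm\cdot\bom\neq0$ for every $\bm\in\Z^N\setminus\{0\}$.
\end{assumption}

In particular the numbers $\lambda_\bm$ are pairwise distinct. Let $\mathbf M:=\{\bm\in\Z^N:\sum_jm_j=1\}$, and note that $\|\bm\|$ is odd on $\mathbf M$. Write $\bn\prec\bm$ if $|n_j|\le|m_j|$ for all $j$ and $\|\bn\|<\|\bm\|$. Let $\Rm$ be the set of $\prec$-minimal elements of $\{\bm\in\mathbf M:\lambda_\bm>0\}$, and let
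\[
\mathbf I:=\{\bm\in\mathbf M:\bn\prec\bm\text{ for some }\bn\in\Rm\},\qquad
\NR:=\{\bm\in\mathbf M:\lambda_\bm<0\}\setminus\mathbf I .
\]
Then $\mathbf M$ is the disjoint union of $\NR$, $\Rm$ and $\mathbf I$. Every $\be_j$ lies in $\NR$, so $\|\bm\|\ge3$ on $\Rm$. If $j<k$ and $l$ is large, then $\bm=\be_k+l(\be_k-\be_j)$ has $\lambda_\bm>0$. Taking a minimal element below it, we see that
\begin{equation}\label{eq:pairs}
\text{for all $j\ne k$ some element of $\Rm$ has support exactly $\{j,k\}$.}
\end{equation}
An element of $\mathbf M$ of large norm has a large positive entry and a large negative entry, so it belongs to $\mathbf I$ by \eqref{eq:pairs}. Hence $\NR$ and $\Rm$ are finite.

For $\bz\in\C^N$, let $\bz^\bm$ be the product over $j$ of $z_j^{m_j}$ if $m_j\ge0$ and of $\overline{z_j}^{\,-m_j}$ if $m_j<0$. Starting from $\widetilde\phi_{\be_j}:=\phi_j$, define by induction on $\|\bm\|\ge3$
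\begin{equation}\label{def:G}
\begin{aligned}
G_\bm&:=\nu\sum\widetilde\phi_{\bm^1}\widetilde\phi_{\bm^2}\widetilde\phi_{\bm^3}&&\text{for }\bm\in\NR\cup\Rm,\\
\widetilde\phi_\bm&:=-(H-\lambda_\bm)^{-1}G_\bm&&\text{for }\bm\in\NR .
\end{aligned}
\end{equation}
The sum is over the triples in $\NR$ with $\bm^1-\bm^2+\bm^3=\bm$ and $\|\bm^1\|+\|\bm^2\|+\|\bm^3\|=\|\bm\|$.

\begin{assumption}[Fermi Golden Rule]\label{ass:FGR}
For each $\bm\in\Rm$, the distorted Fourier transform of $G_\bm$ with respect to $H$ does not vanish at both of the points $\pm\sqrt{\lambda_\bm}$.
\end{assumption}

These two values are integrals of $G_\bm$ against distorted plane waves. So Assumption \ref{ass:FGR} gives, for each $\bm\in\Rm$,
\begin{equation}\label{eq:FGR}
\text{a solution $q$ of the equation $Hq=\lambda_\bm q$ with }\int_\R G_\bm q\,dx\ne0 .
\end{equation}

The next statement is due to Cuccagna and Maeda \cite{CM20}. We prove it in Appendix \ref{app} to keep the paper self-contained. The symbol $D_\bz$ denotes the real differential.

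\begin{proposition}[Refined profile]\label{prop:rp}
There are $\gamma\in(0,a_0)$, with $\phi_j,G_\bm\in H^2_\gamma$, and smooth maps $\bz\mapsto\phi[\bz]\in H^2_\gamma$ and $\bz\mapsto\bvp(\bz)\in\R^N$, defined near $0\in\C^N$, with the following properties. First, $\phi[e^{\im\alpha}\bz]=e^{\im\alpha}\phi[\bz]$ for $\alpha\in\R$, $\phi[0]=0$, and
\begin{equation}\label{eq:rp1}
\Big\|D_\bz\phi[\bz]\widetilde\bz-\sum_j\widetilde z_j\phi_j\Big\|_{H^2_\gamma}\lesssim\|\bz\|^2\|\widetilde\bz\|,\qquad
\|\bvp(\bz)-\bom\|\lesssim\|\bz\|^2 .
\end{equation}
Second, with $\bvp(\bz)\bz:=(\varpi_j(\bz)z_j)_{j=1}^N$,
\begin{gather}
-\im D_\bz\phi[\bz]\big(\im\bvp(\bz)\bz\big)=H\phi[\bz]+\nu|\phi[\bz]|^2\phi[\bz]-\sum_{\bm\in\Rm}\bz^\bm G_\bm-\mathcal R[\bz],\label{eq:rp2}\\
\|\mathcal R[\bz]\|_{L^2_\gamma}\lesssim\|\bz\|^2\sum_{\bm\in\Rm}|\bz^\bm| .\label{eq:rp3}
\end{gather}
\end{proposition}

We fix any pair $(\phi[\cdot],\bvp)$ with these properties, for instance the one used in \cite{CM22}. The functions $\phi[z\be_j]$ are the standing waves.

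\subsubsection{The hypothesis at the threshold}

Our last hypothesis says that $0$ is not a resonance.

\begin{assumption}\label{ass:gen}
The only bounded solution of $Hf=0$ is $f=0$.
\end{assumption}

In \cite{CM22} one finds instead a repulsivity hypothesis, which we now recall. Let $H_1:=H$. Given $H_k=-\partial_x^2+V_k$, with ground state $\psi_k>0$ and lowest eigenvalue $\omega_k$, set
\[
W_k:=\psi_k'/\psi_k,\qquad U_k:=\partial_x+W_k,\qquad H_{k+1}:=U_k^*U_k+\omega_k,
\]
and note that $H_k=U_kU_k^*+\omega_k$. This Darboux transformation removes the eigenvalue $\omega_k$ and produces a new Schwartz potential $V_{k+1}$, see \cite[Sect.~3]{DT}. The hypothesis in \cite{CM22} is
\begin{equation}\label{eq:rep}
V_{N+1}\not\equiv0\quad\text{and}\quad xV_{N+1}'(x)\le0\ \text{ for all }x\in\R .
\end{equation}

\begin{lemma}\label{lem:rep}
Condition \eqref{eq:rep} implies Assumption \ref{ass:gen}.
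\end{lemma}

\begin{proof}
We have $W_k'=V_k-\omega_k-W_k^2$ on all of $\R$. Hence $W_k^2\le\sup(V_k-\omega_k)$, since otherwise $W_k$ would blow up at a finite point. Let $f\neq0$ be a bounded real solution of $H_kf=0$. Then $f''$ and $f'$ are bounded, and so is $g:=U_k^*f$. From $U_kg=-\omega_kf$ we get $g\ne0$ and $H_{k+1}g=0$. Thus, if Assumption \ref{ass:gen} fails, $H_{N+1}g=0$ has a bounded real solution $g\ne0$. But \eqref{eq:rep} gives $V_{N+1}\ge0$, so
\[
(g^2)''=2(g')^2+2V_{N+1}g^2\ge0 .
\]
A bounded convex function is constant. Hence $g'=0$ and $V_{N+1}g^2=0$, which forces $g=0$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Suppose that \eqref{ass:V} and Assumptions \ref{ass:indep}, \ref{ass:FGR} and \ref{ass:gen} hold, and let $a>0$. There are $C,\delta_0>0$ such that, if $\delta=\|u_0\|_{H^1}<\delta_0$, the solution of \eqref{nls} can be written as $u(t)=\phi[\bz(t)]+\eta(t)$, where $\bz\in C^1(\R,\C^N)$, $\eta\in C(\R,H^1)$ and
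\begin{gather}
\|\bz\|_{W^{1,\infty}(\R)}+\|\eta\|_{L^\infty(\R,H^1)}\le C\delta,\label{eq:main1}\\
\|\dot\bz+\im\bvp(\bz)\bz\|_{L^2(\R)}+\sum_{\bm\in\Rm}\|\bz^\bm\|_{L^2(\R)}+\|\eta\|_{L^2(\R,H^1_{-a})}\le C\delta .\label{eq:main2}
\end{gather}
Moreover, there are $j\in\{1,\dots,N\}$ and $\rho_+\ge0$, depending on $u_0$, such that
\begin{equation}\label{eq:main3}
\lim_{t\to+\infty}|z_j(t)|=\rho_+,\qquad\lim_{t\to+\infty}z_k(t)=0\quad\text{for }k\ne j .
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{CM22} assumes \eqref{eq:rep} in place of Assumption \ref{ass:gen}, and has a preassigned $\epsilon>0$ on the right of \eqref{eq:main2}. It follows from Theorem \ref{thm:main} and Lemma \ref{lem:rep} by taking $\delta_0\le\epsilon/C$.
\end{remark}

In three dimensions, selection of standing waves goes back to Tsai and Yau \cite{TY} and Soffer and Weinstein \cite{SW}. General discrete spectra are treated in \cite{CM15,CM20}. On the line, the proof in \cite{CM22} uses the two virial inequalities of Kowalczyk, Martel and Mu\~noz \cite{KMM}, the second one after $N$ regularized Darboux transformations. It then proves smoothing and dispersive estimates for an auxiliary variable, and derives the damping from the energy of $\phi[\bz]$.

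Two simplifications have been found since then. Kowalczyk and Martel \cite{KM} obtain the damping of an internal mode from an additional functional, which pairs the radiation with a bounded generalized eigenfunction cut off at the scale of the first virial. Cuccagna and Maeda \cite{CM24a,CM24b} replace the second virial inequality by Kato smoothing estimates \cite{Kato,Mizu} for a spatial truncation of the radiation. The paper \cite{CM24b} treats $N=1$, and it already remarks that this replacement makes \eqref{eq:rep} unnecessary in \cite{CM22}. The smoothing estimates are derived without Jost functions, for another equation, in \cite{CDM}. These works are the closest to ours. When discrete modes must be damped, the resulting scheme consists of a virial estimate, a smoothing estimate and a Fermi Golden Rule estimate. They involve two different large scales and are tied together by a continuation argument.

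Here we regard the monomials $\bz^\bm$, $\bm\in\Rm$, as further unknowns of the linear problem, on the same footing as $\eta$. After a Fourier transform in time, a single stationary inequality (Lemma \ref{lem:ode}) controls them together with the local norm of $\eta$. Its proof is elementary, and Assumptions \ref{ass:FGR} and \ref{ass:gen} appear in it as two cases of one uniqueness statement. It replaces both the smoothing estimate and the Fermi Golden Rule estimate. We are left with two linear inequalities between two quantities and with one large constant, and no continuation argument is required.

The other ingredients are borrowed. The virial computation in Sect.~\ref{sec:virial}, including the bound on the quartic term, is the first virial inequality of \cite{KMM}. The coordinates in Sect.~\ref{sec:mod} are those of \cite{CM20}. Truncating the radiation in order to control the nonlinearity comes from \cite{KMM,CM24a}, and the gain $A^{-1/2}$ from testing against a generalized eigenfunction comes from \cite{KM}. The use of the mass of $\eta$ in Sect.~\ref{sec:sel} follows \cite{CM24b}. Lemma \ref{lem:ode} is analogous to the Hautus test of control theory \cite{Hau}, and its proof by contradiction is in the style of Agmon \cite{Agmon}. The passage from a stationary to a space-time bound by a time cutoff and Plancherel's theorem is as in Burq and Zworski \cite{BZ}.

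\section{Modulation coordinates}\label{sec:mod}

Decreasing $a$ strengthens the theorem, so we assume $2a\le\gamma$. Then $P_d$ and multiplication by $V$ are bounded from $L^2_{-a}$ to $L^2_a$. So is multiplication by $\phi[\bz]$, with norm $O(\|\bz\|)$. Implicit constants may depend on $V$, on the profile and on $a$. Sums over $\bm$ run over $\Rm$ unless stated otherwise.

By \eqref{eq:rp1}, the differential at $0$ of the map $\bz\mapsto((\phi[\bz],\phi_j))_{j=1}^N$ is the identity. By \eqref{eq:H1} and the inverse function theorem in $\C^N$, there is $\bz\in C^1(\R,\C^N)$ such that $\eta:=u-\phi[\bz]$ satisfies
\begin{equation}\label{eq:small}
P_d\eta=0,\qquad\|\bz\|+\|\eta\|_{H^1}\lesssim\delta\qquad\text{for all }t .
\end{equation}
We set
\[
\Xi:=\dot\bz+\im\bvp(\bz)\bz,\qquad\widetilde G_\bm:=P_cG_\bm,\qquad
Y(t):=\|\eta(t)\|_{L^2_{-a}}+\sum_\bm|\bz(t)^\bm| .
\]

\begin{lemma}\label{lem:system}
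We have $\|\Xi\|\lesssim Y$ and
\begin{equation}\label{eq:system}
\im\dot\eta=H\eta+\nu|\eta|^2\eta+\sum_\bm\bz^\bm\widetilde G_\bm+F,\qquad
\im\partial_t(\bz^\bm)=\lambda_\bm\bz^\bm+r_\bm\quad(\bm\in\Rm),
\end{equation}
where $F$ and $r_\bm$ are continuous in time and $\|F\|_{L^2_a}+\sum_\bm|r_\bm|\lesssim\delta^2Y$.
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:rp2} from \eqref{nls} gives
\begin{equation}\label{eq:mod}
\im\dot\eta+\im D_\bz\phi[\bz]\Xi=H\eta+\nu|\eta|^2\eta+\sum_\bm\bz^\bm G_\bm+E,
\end{equation}
where $E:=\mathcal R[\bz]+\nu\big(|u|^2u-|\phi[\bz]|^2\phi[\bz]-|\eta|^2\eta\big)$. The bracket is pointwise $O(\delta|\phi[\bz]||\eta|)$. With \eqref{eq:rp3} this yields
\[
\|E\|_{L^2_a}+\|P_d(|\eta|^2\eta)\|_{L^2_a}\lesssim\delta^2Y .
\]
Apply $P_d$ to \eqref{eq:mod}. The terms $\im\dot\eta$ and $H\eta$ disappear, and \eqref{eq:rp1} gives $\|\Xi\|\lesssim Y$. Applying $P_c$ instead, we obtain the first equation in \eqref{eq:system} with
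\[
F=P_cE-\nu P_d(|\eta|^2\eta)-\im P_cD_\bz\phi[\bz]\Xi .
\]
The last term is $O(\delta^2\|\Xi\|)$ in $L^2_a$, by \eqref{eq:rp1} and $P_c\phi_j=0$. Finally, the chain rule gives
\[
r_\bm=\bm\cdot(\bvp(\bz)-\bom)\,\bz^\bm+\im D_\bz(\bz^\bm)\Xi ,
\]
which is $O(\delta^2Y)$ because $\|\bm\|\ge3$.
\end{proof}

Since $\|\Xi\|\lesssim Y\lesssim\delta$, the bound \eqref{eq:main1} follows from \eqref{eq:small}. We will also use the equation for $\eta$ in the cruder form
\begin{equation}\label{eq:crude}
\im\dot\eta=-\eta''+\nu|\eta|^2\eta+K,\qquad\|K\|_{L^2_a}\lesssim Y,
\end{equation}
where $K:=V\eta+\sum_\bm\bz^\bm\widetilde G_\bm+F$.

\section{The two main estimates}\label{sec:main}

Let $A\ge\max\{1,2/a\}$ be a large constant and assume $\delta\le A^{-2}$. Set
\[
\zeta(x):=e^{-|x|/A},\qquad w:=\zeta\eta,\qquad X(t):=\|w'(t)\|_{L^2}+Y(t).
\]
Given $T>0$, choose $\theta\in C_c^\infty(\R,[0,1])$ with $\theta=1$ on $[-T,T]$ and $\|\dot\theta\|_{L^1}+\|\dot\theta\|_{L^2}\lesssim1$. Implicit constants are independent of $A$, $\delta$ and $T$.

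We have $|w(0)|\le\|w\|_{L^2(0,1)}+\|w'\|_{L^2(0,1)}\lesssim X$ and $|w(x)-w(0)|\le|x|^{1/2}\|w'\|_{L^2}$. Therefore
\begin{equation}\label{eq:X0}
|w(x)|\lesssim\jx^{1/2}X .
\end{equation}
Since $|\eta|=e^{|x|/A}|w|$ and $|\eta'|\le e^{|x|/A}(|w'|+A^{-1}|w|)$, it follows that
\begin{gather}
\big\|\jx(|\eta|+|\eta'|)\big\|_{L^2_{-a}}\lesssim X,\label{eq:X1}\\
\|\eta'\|_{L^2(|x|\le2A)}+A^{-1}\|\eta\|_{L^2(|x|\le2A)}\lesssim X .\label{eq:X2}
\end{gather}

The following two propositions are proved in Sects.~\ref{sec:virial} and \ref{sec:local}.

\begin{proposition}[Virial estimate]\label{prop:virial}
For $A$ large enough,
\[
\|\theta X\|_{L^2(\R)}\lesssim\|\theta Y\|_{L^2(\R)}+A^{1/2}\delta .
\]
\end{proposition}

\begin{proposition}[Local decay and Fermi Golden Rule]\label{prop:local}
For $A$ large enough,
\[
\|\theta Y\|_{L^2(\R)}\lesssim A^{-1/2}\|\theta X\|_{L^2(\R)}+A^{1/2}\delta .
\]
\end{proposition}

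\begin{proof}[Proof of \eqref{eq:main2}]
Together, the propositions give $\|\theta X\|_{L^2}\le C_1A^{-1/2}\|\theta X\|_{L^2}+C_1A^{1/2}\delta$ for a constant $C_1$. The left side is finite, because $X$ is bounded and $\theta$ has compact support. Fix a large $A\ge4C_1^2$ and set $\delta_0:=A^{-2}$. Absorbing the first term and letting $T\to\infty$, we obtain
\begin{equation}\label{eq:XL2}
\|Y\|_{L^2(\R)}\le\|X\|_{L^2(\R)}\le2C_1A^{1/2}\delta .
\end{equation}
This implies \eqref{eq:main2}, by \eqref{eq:X1} and $\|\Xi\|\lesssim Y$.
\end{proof}

\section{Proof of Proposition \ref{prop:virial}}\label{sec:virial}

Let $\varphi(x):=\int_0^x\zeta^2\,dy$, so that $|\varphi|\le\min\{|x|,A\}$, and consider
\[
\mathcal I(t):=\int\varphi\,\Im(\overline\eta\eta')\,dx,\qquad|\mathcal I|\lesssim A\delta^2 .
\]
If $\im\dot\eta=-\eta''+\mathcal N$, integration by parts gives
\begin{equation}\label{eq:virid}
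\dot{\mathcal I}=\int\big(2\varphi'|\eta'|^2+\varphi''\Re(\overline\eta\eta')\big)\,dx+\Re\big(\mathcal N,2\varphi\eta'+\varphi'\eta\big).
\end{equation}
This is valid for $\eta\in C(\R,H^1)$ and $\mathcal N\in C(\R,L^2)$. Indeed, $\varphi\in W^{2,\infty}$, so one can mollify $\eta$ and $\mathcal N$ in $x$ and pass to the limit in the time-integrated identity. By \eqref{eq:crude} we may take $\mathcal N=\nu|\eta|^2\eta+K$.

Let $s:=\operatorname{sign}x$. Then $\varphi''=-2A^{-1}s\zeta^2$ and $\zeta\eta'=w'+A^{-1}sw$. Hence the first integrand in \eqref{eq:virid} equals $2|w'|^2+A^{-1}s(|w|^2)'$. Integrating by parts in the cubic term as well, we find
\begin{equation}\label{eq:virid2}
\dot{\mathcal I}=2\|w'\|_{L^2}^2-\frac2A|w(0)|^2+\frac\nu2J+\Re\big(K,2\varphi\eta'+\varphi'\eta\big),\qquad J:=\int\zeta^2|\eta|^4\,dx .
\end{equation}
The second term is $O(A^{-1}X^2)$ by \eqref{eq:X0}. The last term is $O(XY)$ by \eqref{eq:crude} and \eqref{eq:X1}. The third term is nonnegative if $\nu=1$. For either sign, $\zeta^{-2}=\frac A2s(\zeta^{-2})'$ gives
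\begin{align*}
J=\int\zeta^{-2}|w|^4\,dx&=-A|w(0)|^4-\frac A2\int s\zeta^{-2}(|w|^4)'\,dx\\
&\le2A\int|\eta|^2|w||w'|\,dx\le2A\|\eta\|_{L^\infty}J^{1/2}\|w'\|_{L^2},
\end{align*}
so that $J\lesssim A^2\delta^2X^2\le A^{-2}X^2$. Since $2\|w'\|_{L^2}^2\ge X^2-2Y^2$, we conclude from \eqref{eq:virid2} that, for $A$ large,
\[
\dot{\mathcal I}\ge\tfrac12X^2-CY^2 .
\]
Multiply by $\theta^2$ and integrate in time. As $\int\theta^2\dot{\mathcal I}\,dt=-2\int\theta\dot\theta\,\mathcal I\,dt=O(A\delta^2)$, the proposition follows. \qed

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}

We begin with the stationary inequality. Its constant depends neither on $\lambda$ nor on the support of $f$.

\begin{lemma}\label{lem:ode}
Let $\lambda\in\R$ and $\bc=(c_\bm)\in\C^{\Rm}$. Let $f\in H^1$ have compact support, and suppose that $h:=(H-\lambda)f+\sum_\bm c_\bm\widetilde G_\bm$ belongs to $L^1$. Then
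\begin{equation}\label{eq:ode}
\|f\|_{L^2_{-a}}+\|\bc\|\lesssim\|h\|_{L^1}+\sum_\bm|(\lambda-\lambda_\bm)c_\bm|+\|P_df\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
If not, there is a sequence $(\lambda^n,\bc^n,f_n,h_n)$ along which the left side of \eqref{eq:ode} equals $1$ and the right side tends to $0$. The functions
\[
g_n:=-f_n''-\lambda^nf_n=h_n-Vf_n-\sum_\bm c^n_\bm\widetilde G_\bm
\]
are bounded in $L^1$. Let $k_n$ be any square root of $\lambda^n$ with $\Im k_n\ge0$. Since $(e^{\pm\im k_nx}(f_n'\mp\im k_nf_n))'=-e^{\pm\im k_nx}g_n$ and $f_n$ has compact support,
\begin{equation}\label{eq:first}
\begin{aligned}
f_n'(x)-\im k_nf_n(x)&=\int_x^{\infty}e^{\im k_n|x-y|}g_n(y)\,dy,\\
f_n'(x)+\im k_nf_n(x)&=-\int_{-\infty}^xe^{\im k_n|x-y|}g_n(y)\,dy .
\end{aligned}
\end{equation}
In particular $\|f_n'\|_{L^\infty}+|k_n|\|f_n\|_{L^\infty}\lesssim1$. If $|\lambda^n|\to\infty$ along a subsequence, then $\|f_n\|_{L^\infty}\to0$ and $\bc^n\to0$ along it, which contradicts the normalization. So we may assume that $\lambda^n\to\lambda$, $k_n\to k$ and $\bc^n\to\bc$.

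The $f_n$ are uniformly Lipschitz and bounded in $L^2_{-a}$, hence $|f_n(x)|\lesssim\jx$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence converges to some $f$, locally uniformly and in $L^2_{-a}$. Then $g_n$ converges in $L^1$ to $g:=-Vf-\sum_\bm c_\bm\widetilde G_\bm\in L^2_a$. Thus \eqref{eq:first} holds for $(k,f,g)$, and
\begin{equation}\label{eq:limit}
(H-\lambda)f+\sum_\bm c_\bm\widetilde G_\bm=0,\qquad(\lambda-\lambda_\bm)c_\bm=0,\qquad P_df=0,
\end{equation}
while $\|f\|_{L^2_{-a}}+\|\bc\|=1$. We reach a contradiction by showing that $\bc=0$ and $f=0$. Recall that the $\lambda_\bm$, $\bm\in\Rm$, are positive and distinct.

\smallskip
\noindent\textit{Case $\lambda<0$.} Here $\bc=0$. By \eqref{eq:first}, $-2\im kf=e^{-|k||\cdot|}*g\in L^2$. So $f$ is an $L^2$ solution of $Hf=\lambda f$, and therefore $f=P_df=0$.

\smallskip
\noindent\textit{Case $\lambda=0$.} Again $\bc=0$. By \eqref{eq:first}, $|f'(x)|\le\int_{|y|\ge|x|}|g|\,dy\lesssim e^{-a|x|}$. So $f$ is bounded, and $f=0$ by Assumption \ref{ass:gen}.

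\smallskip
\noindent\textit{Case $\lambda>0$.} For large $n$ both square roots of $\lambda^n$ are real, so \eqref{eq:first} holds for $(\pm\sqrt\lambda,f,g)$ with either sign. It follows that $f$ and $f'$ tend to $0$ at $\pm\infty$. Let $q$ be any solution of $Hq=\lambda q$. Both $q$ and $q'$ are bounded, by Gronwall's inequality for $|q'|^2+\lambda|q|^2$. Hence $f'q-fq'$ tends to $0$ at $\pm\infty$, and by \eqref{eq:limit}
\begin{equation}\label{eq:wr}
(f'q-fq')'=\sum_\bm c_\bm\widetilde G_\bm q .
\end{equation}
Also $\int\phi_jq\,dx=0$ for all $j$, because $\omega_j\neq\lambda$. Integrating \eqref{eq:wr}, we get
\[
\sum_\bm c_\bm\int G_\bm q\,dx=0 .
\]
If some $c_\bm\ne0$, then $\lambda=\lambda_\bm$ and all other components of $\bc$ vanish, which contradicts \eqref{eq:FGR}. So $\bc=0$. Now \eqref{eq:wr} shows that $f'q-fq'\equiv0$ for every solution $q$, and thus $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
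Fix $\chi_0\in C_c^\infty([-2,2],[0,1])$ with $\chi_0=1$ on $[-1,1]$, and let $\chi(x):=\chi_0(x/A)$. By \eqref{eq:system}, the compactly supported functions
\[
f:=\theta\chi\eta,\qquad c_\bm:=\theta\,\bz^\bm
\]
satisfy
\begin{equation}\label{eq:cut}
\im\dot f=Hf+\sum_\bm c_\bm\widetilde G_\bm+h_1+h_2,\qquad\im\dot c_\bm=\lambda_\bm c_\bm+p_\bm,
\end{equation}
where
\begin{gather*}
h_1:=\theta(2\chi'\eta'+\chi''\eta)+\theta\chi(\nu|\eta|^2\eta+F)+\im\dot\theta\chi\eta,\\
h_2:=(\chi-1)\sum_\bm c_\bm\widetilde G_\bm,\qquad p_\bm:=\theta r_\bm+\im\dot\theta\,\bz^\bm .
\end{gather*}
By \eqref{eq:X2}, Lemma \ref{lem:system} and $\delta\le A^{-2}$, at each time
\begin{equation}\label{eq:err1}
\|h_1\|_{L^2}+\sum_\bm|p_\bm|\lesssim(A^{-1}+A\delta^2)\theta X+\delta|\dot\theta|\lesssim A^{-1}\theta X+\delta|\dot\theta| .
\end{equation}
Since $P_d\eta=0$, we have $P_df=P_d(f-\theta\eta)$. Since $f-\theta\eta$ vanishes for $|x|\le A$, \eqref{eq:X1} gives
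\begin{equation}\label{eq:err2}
\|P_df\|_{L^2}\lesssim\|f-\theta\eta\|_{L^2_{-a}}\lesssim A^{-1}\theta X .
\end{equation}

Let $\widehat f(\lambda):=\int e^{\im\lambda t}f(t)\,dt$ denote the Fourier transform in time. Then \eqref{eq:cut} becomes
\[
(H-\lambda)\widehat f+\sum_\bm\widehat c_\bm\widetilde G_\bm=-\widehat h_1-\widehat h_2,\qquad(\lambda-\lambda_\bm)\widehat c_\bm=\widehat p_\bm .
\]
For each $\lambda$, the functions $\widehat f(\lambda)\in H^1$ and $\widehat h_1(\lambda)\in L^2$ are supported in $|x|\le2A$. Hence $\|\widehat h_1\|_{L^1}\le2A^{1/2}\|\widehat h_1\|_{L^2}$. The decay of $\widetilde G_\bm$ gives $\|\widehat h_2\|_{L^1}\lesssim A^{-1}\|\widehat\bc\|$. So Lemma \ref{lem:ode} yields, for every $\lambda$,
\[
\|\widehat f\|_{L^2_{-a}}+\|\widehat\bc\|\lesssim A^{1/2}\|\widehat h_1\|_{L^2}+A^{-1}\|\widehat\bc\|+\sum_\bm|\widehat p_\bm|+\|P_d\widehat f\|_{L^2}.
\]
Take the $L^2$ norm in $\lambda$ and apply Plancherel's theorem. By \eqref{eq:err1}, \eqref{eq:err2} and $\|\bc\|\le\theta X$,
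\[
\|f\|_{L^2(\R,L^2_{-a})}+\|\bc\|_{L^2(\R)}\lesssim A^{-1/2}\|\theta X\|_{L^2(\R)}+A^{1/2}\delta .
\]
By \eqref{eq:err2} we may replace $f$ with $\theta\eta$ on the left. This is the desired estimate.
\end{proof}

\section{Proof of \eqref{eq:main3}}\label{sec:sel}

By \eqref{eq:main1} and \eqref{eq:crude}, $\eta$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, hence uniformly continuous in $L^2$. Also $\bz$ is bounded and Lipschitz. So $Y$ is uniformly continuous, and \eqref{eq:XL2} implies $Y(t)\to0$ as $t\to+\infty$. By \eqref{eq:pairs},
\begin{equation}\label{eq:prod}
z_j(t)z_k(t)\to0\qquad\text{for }j\ne k .
\end{equation}

From \eqref{eq:crude} we have $\frac d{dt}\|\eta\|_{L^2}^2=2\Im(K,\eta)=O(Y^2)$, which is integrable. Thus $\|\eta(t)\|_{L^2}$ converges. Moreover $(\phi[\bz],\eta)=O(Y)\to0$. By conservation of mass,
\[
\|\phi[\bz(t)]\|_{L^2}^2=\|u_0\|_{L^2}^2-\|\eta(t)\|_{L^2}^2-2\Re(\phi[\bz(t)],\eta(t))
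\]
has a limit $\mu$ as $t\to+\infty$.

Let $\Omega$ be the set of limit points of $(|z_1(t)|,\dots,|z_N(t)|)$ as $t\to+\infty$. It is nonempty and connected, since the curve is bounded and continuous. By \eqref{eq:prod} and the gauge covariance of $\phi[\cdot]$, each point of $\Omega$ has the form $\rho\be_j$ with $0\le\rho\lesssim\delta$ and $\|\phi[\rho\be_j]\|_{L^2}^2=\mu$. By \eqref{eq:rp1},
\[
\frac d{d\rho}\|\phi[\rho\be_j]\|_{L^2}^2=2\rho+O(\rho^3)>0\qquad\text{for small }\rho>0 .
\]
So there is at most one such $\rho$ for each $j$. Being finite and connected, $\Omega$ is a single point $\rho_+\be_j$. This proves \eqref{eq:main3} and completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Appendix: Proof of Proposition \ref{prop:rp}}\label{app}

As in \cite{CM20}, we look for $\bvp$ as a function of $\bs:=(|z_1|^2,\dots,|z_N|^2)$, and for
\[
\phi[\bz]=\sum_{\bm\in\NR}\bz^\bm\psi_\bm(\bs)
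\]
with real valued $\psi_\bm$. The left side of \eqref{eq:rp2} is then $\sum_{\bm\in\NR}(\bm\cdot\bvp)\bz^\bm\psi_\bm$. If $\bm=\bm^1-\bm^2+\bm^3$, then $\bz^{\bm^1}\overline{\bz^{\bm^2}}\bz^{\bm^3}=\bz^\bm\prod_js_j^{l_j}$, where $2l_j=|m^1_j|+|m^2_j|+|m^3_j|-|m_j|\ge0$. Hence
\[
\nu|\phi[\bz]|^2\phi[\bz]=\sum_{\bm\in\mathbf M}\bz^\bm g_\bm(\bs,\psi),
\]
a finite sum in which $g_\bm$ is polynomial in $\bs$ and cubic in $\psi=(\psi_\bn)_{\bn\in\NR}$. At $\bs=0$ only the triples with $\|\bm^1\|+\|\bm^2\|+\|\bm^3\|=\|\bm\|$ contribute. Therefore $g_{\be_j}(0,\psi)=0$, the function $g_\bm(0,\psi)$ involves only the $\psi_\bn$ with $\|\bn\|<\|\bm\|$, and $g_\bm(0,\widetilde\phi)=G_\bm$ whenever $G_\bm$ is defined by \eqref{def:G}.

Consider, for $(\bvp,\psi)\in\R^N\times(H^2_\gamma)^{\NR}$, the system
\begin{equation}\label{eq:IFT}
(H-\bm\cdot\bvp)\psi_\bm+g_\bm(\bs,\psi)=0\quad(\bm\in\NR),\qquad(\psi_{\be_j},\phi_j)=1\quad(1\le j\le N).
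\end{equation}
At $\bs=0$ it has the solution $(\bom,\widetilde\phi)$. Group $\varpi_j$ with $\psi_{\be_j}$ and order the unknowns by $\|\bm\|$. The linearization at this solution is then block triangular, with diagonal blocks
\[
(\tau,f)\mapsto\big((H-\omega_j)f-\tau\phi_j,\ (f,\phi_j)\big)\qquad\text{and}\qquad H-\lambda_\bm\quad(\|\bm\|\ge3).
\]
For $\gamma=0$ these are isomorphisms $\R\times H^2_\gamma\to L^2_\gamma\times\R$ and $H^2_\gamma\to L^2_\gamma$. Indeed, $\omega_j$ is a simple isolated eigenvalue, and $\lambda_\bm<0$ is not an eigenvalue by Assumption \ref{ass:indep}. Conjugation by $e^{\gamma\jx}$ changes each block by $O(\gamma)$ in norm, so the blocks remain isomorphisms for small $\gamma>0$. Since $H^2_\gamma$ is an algebra, this also shows by induction that $\widetilde\phi_\bm,G_\bm\in H^2_\gamma$.

The implicit function theorem now gives a smooth solution $(\bvp(\bs),\psi(\bs))$ of \eqref{eq:IFT} near $\bs=0$. Gauge covariance and \eqref{eq:rp1} follow from the form of $\phi[\bz]$. By \eqref{eq:IFT}, equation \eqref{eq:rp2} holds with
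\[
\mathcal R[\bz]=\sum_{\bm\in\Rm}\bz^\bm\big(g_\bm(\bs,\psi(\bs))-G_\bm\big)+\sum_{\bm\in\mathbf I}\bz^\bm g_\bm(\bs,\psi(\bs)).
\]
In the first sum the bracket is $O(\|\bz\|^2)$ in $H^2_\gamma$. In the second sum there is $\bn\in\Rm$ with $\bn\prec\bm$. Since both norms are odd, $\|\bm\|\ge\|\bn\|+2$, and so $|\bz^\bm|\le\|\bz\|^2|\bz^\bn|$ for $\|\bz\|\le1$. This proves \eqref{eq:rp3}. \qed

\end{document}
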